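\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\sla}{\slashed}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{{\bar\theta}}

\begin{document}

\title{Color, Spin, and Higher Orders in the Diquark Mechanism for
$\phi$ Photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The forward and backward enhancements in $\phi$ photoproduction have
been attributed to a nonresonant $(su)$ diquark, $(\bar s ud)$
triquark pair, on the evidence of a spinless, colorless model with six
input masses. We obtain in closed form the gauge-invariant
leading-order QCD amplitude for this mechanism, for weakly bound
constituents of equal mass. With that mass fixed by the $\phi p$
threshold, the pair cross section has a forward peak, a smaller
backward peak, a dip at $180^\circ$, and at $\cos\theta=0.92$ a bump
near $\sqrt s=2.12$~GeV. For the spinless model we prove, for any
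number of planar gluons and including Fermi motion, that a nonsingular
amplitude can peak only on the reaction axis, and that a bump at
2.2~GeV can occur only for $|\cos\theta|>0.75$.
\end{abstract}

\maketitle

\section{Introduction}

The LEPS~\cite{Mibe,Mizutani} and CLAS~\cite{CLAS} Collaborations have
observed a bump in the forward cross section for $\gamma p\to\phi p$
at $\sqrt s\approx2.1$--2.2~GeV. It is absent at central angles, which
is difficult to reconcile with a single resonance~\cite{Dey}. The CLAS
data also show a small rise at backward angles.

Current descriptions are mostly hadronic. Rescattering through
$K\Lambda(1520)$ can produce the bump~\cite{Ryu}, with the help of a
factor suppressing the Pomeron near threshold. Effective-Lagrangian
analyses add nucleon resonances~\cite{KimNam,Lee}, and the most recent
one~\cite{Lee} attributes the bump mainly to a hypothetical
$N^*(2150)$ whose mass is an input.

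Lebed~\cite{Lebed} proposed a nonresonant explanation, based on the
diquark picture of exotic hadrons~\cite{KL,BHL,LebedPc}. The photon
creates an $s\bar s$ pair, and the nucleon consists of a quark $q$ and
a diquark $D=(ud)$. These rearrange into a color-$\bar{\bf 3}$ diquark
$\delta=(sq)$ and a color-${\bf 3}$ antitriquark $\tb=[\bar sD]$, which
later hadronize into $\phi N$. For one choice of six masses, a sum of
12 products of scalar propagators gave both peaks, and one of the 12
gave a bump. That sum omits color, spin, relative signs, Fermi motion,
and higher orders, and Ref.~\cite{Lebed} left open whether the
enhancements survive their inclusion.

Here we answer this question in two ways. Our main result is the full
leading-order QCD amplitude for $\gamma N\to\delta\tb$ with the photon
coupled to the strange quark, at equal constituent masses. It contains
all color factors, spin structures, and nonplanar and three-gluon
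diagrams, and it produces the three features with no adjusted
parameter. Second, within the spinless rules of Ref.~\cite{Lebed}, we
prove the preference for the axis to all orders and show that the bump
cannot appear at central angles.

The closest QCD calculations are those of $K\Lambda$~\cite{Kroll} and
$\phi p$~\cite{Berger} photoproduction in the quark-diquark
hard-scattering approach, and we use the same Feynman rules. They
treat color-singlet final states at large momentum transfer. We need
colored final states near threshold, where masses must be kept
exactly.

Section~\ref{sec:All} contains the all-orders result.
Section~\ref{sec:Model} sets up the QCD amplitude, which is evaluated
in Sec.~\ref{sec:Results}. Section~\ref{sec:Concl} concludes.

\section{Momentum Transfer Enhancement to All Orders}
\label{sec:All}

Let $\theta$ be the center-of-momentum (c.m.) angle between $\gamma$
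and $\delta$, and let $z=\cos\theta$, $t=(p_\gamma-p_\delta)^2$, and
$u=(p_N-p_\delta)^2$. As in any constituent interchange~\cite{GBB},
the constituent lines form a ring. The $s$ joins $\gamma$ to $\delta$,
the $q$ joins $\delta$ to $N$, the $D$ joins $N$ to $\tb$, and the
$\bar s$ joins $\tb$ to $\gamma$.

We allow any number of further lines inside the ring, with arbitrary
masses and without crossings. Each line $e$ has the propagator
$1/(M_e^2-\ell_e^2)$. Each external particle may be attached in either
of two ways:
\begin{enumerate}
\item[(a)] Its constituents are amputated and collinear, with momentum
fractions $\xi$ and $1-\xi$, and $\xi\in[0,1]$ is averaged with a
nonnegative distribution.
\item[(b)] Their relative momentum is integrated against a wave
function $\int d\rho(\tau,\tau')\,
e^{\tau(p_i^2-m_i^2)+\tau'(p_j^2-m_j^2)}$ with $d\rho\ge0$. This
includes pointlike vertices and Gaussian or power-law Fermi motion.
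\end{enumerate}
Let ${\cal A}(t,u)$ be any finite or infinite sum of such connected
diagrams with nonnegative weights. The sum in Ref.~\cite{Lebed} has
three gluons, fixed fractions, and unit weights.

We first show that
\begin{equation}
{\cal A}(t,u)=\int_{\alpha,\alpha'\ge0}d\nu(\alpha,\alpha')\,
e^{\alpha t+\alpha'u},\qquad d\nu\ge0 .
\label{eq:Laplace}
\end{equation}
For ordinary planar scalar integrals this positivity is
known~\cite{Nakanishi,HR}; the argument below also covers collinear
vertices.

Assign a point $w$ to each face of the diagram, so that the momentum
of a line is the difference of the points on its two sides. The four
exterior faces have points $w_s,w_q,w_D,w_{\bar s}$. Neighbors differ
by an external momentum, while $(w_q-w_{\bar s})^2=t$ and
$(w_s-w_D)^2=u$. A vertex of type (a) fixes the adjoining interior
point at a convex combination of two neighboring exterior points. All
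other interior points are loop variables.

Write each propagator as
$\int_0^\infty d\tau_e\,e^{\tau_e(\ell_e^2-M_e^2)}$. After Wick
rotation, the integral over one free point gives a positive factor and
the replacement
\begin{equation}
\sum_j\tau_j(w-w_j)^2\;\to\;
\sum_{j<k}\frac{\tau_j\tau_k}{\sum_l\tau_l}\,(w_j-w_k)^2 .
\label{eq:mesh}
\end{equation}
Repeating this step leaves a nonnegative combination of squared
separations of fixed points. Each separation is a sum $\sum_ic_iw_i$
over exterior points with $\sum_ic_i=0$, and its square is
$-\sum_{i<j}c_ic_j(w_i-w_j)^2$. No fixed point contains both $w_q$ and
$w_{\bar s}$, so $c_qc_{\bar s}\le0$. Likewise $c_sc_D\le0$. The
exponent is therefore linear in $t$ and $u$ with nonnegative
coefficients, which proves Eq.~(\ref{eq:Laplace}).

We call ${\cal A}$ nonsingular in the interior of the region where
Eq.~(\ref{eq:Laplace}) converges. Let
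$\beta_N,\beta_\delta,\beta_\tb$ be the c.m.\ speeds, and define
\begin{equation}
z_+=\frac{\beta_\tb+\beta_N\beta_\delta}
{\beta_N+\beta_\delta\beta_\tb},\qquad
z_-=-\frac{\beta_\delta+\beta_N\beta_\tb}
{\beta_N+\beta_\delta\beta_\tb},\qquad
\beta^2=1-\frac{(m_\phi+m_p)^2}{s}.
\label{eq:zpm}
\end{equation}
Wherever a nonconstant ${\cal A}$ is nonsingular, the following hold.
\begin{enumerate}
\item[(i)] At fixed $s$, $\ln{\cal A}$ is convex in $z$. Hence
${\cal A}$ has no peak off the axis, and its maximum over any range of
angles lies at an end of the range.
\item[(ii)] At fixed $z$, ${\cal A}$ strictly decreases with $s$
whenever $z_-<z<z_+$. If $m_\delta+m_\tb\le m_\phi+m_p$, this interval
contains $|z|<2\beta/(1+\beta^2)$.
\item[(iii)] At fixed $t$, ${\cal A}$ does not increase with $s$.
\item[(iv)] If $\delta\tb\to\phi N$ has a nonsingular amplitude of the
same class, the on-shell two-step amplitude for
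$\gamma N\to\delta\tb\to\phi N$ is convex in the cosine of the $\phi$
production angle.
\end{enumerate}

To prove them, let $p$ be the final c.m.\ momentum, so that
\begin{equation}
t=m_\delta^2-2E_\gamma(E_\delta-pz),\qquad
u=m_\tb^2-2E_\gamma(E_\tb+pz).
\end{equation}
At fixed $s$, Eq.~(\ref{eq:Laplace}) is a positive mixture of
exponentials $e^{\kappa z}$. Then $\partial_z^2\ln{\cal A}$ is the
variance of $\kappa$, which gives (i). Since $u$ decreases with $s$ at
fixed $t$, (iii) is immediate.

For (ii), set $W=\sqrt s$ and use $dE_\gamma/dW=E_N/W$,
$dE_\delta/dW=E_\tb/W$, $dE_\tb/dW=E_\delta/W$, and
$dp/dW=E_\delta E_\tb/(pW)$. These give
\begin{equation}
\frac{dt}{dW}=K(z-z_+),\qquad \frac{du}{dW}=K(z_--z),\qquad
K=\frac{2E_NE_\delta E_\tb}{pW}(\beta_N+\beta_\delta\beta_\tb)>0 .
\end{equation}
Between $z_-$ and $z_+$ both $t$ and $u$ decrease, and so does
${\cal A}$. Both $z_+$ and $-z_-$ are decreasing functions of
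$\beta_N$, and at $\beta_N=1$ they equal the relative speed of
$\delta$ and $\tb$. The Lorentz factor of that speed obeys
\begin{equation}
1+\frac{s-(m_\delta+m_\tb)^2}{2m_\delta m_\tb}
\ge\frac{2s}{(m_\delta+m_\tb)^2}-1\ge\frac{1+\beta^2}{1-\beta^2},
\end{equation}
so the speed is at least $2\beta/(1+\beta^2)$.

For (iv), the two-step amplitude is, up to an angle-independent
factor, a positive mixture of the integrals
\begin{equation}
\int\frac{d\Omega_\delta}{4\pi}\,
e^{\hat{\bm p}_\delta\cdot(\kappa\hat{\bm p}_\gamma
+\kappa'\hat{\bm p}_\phi)}
=\sum_{j\ge0}\frac{(\kappa^2+\kappa'^2+2\kappa\kappa'\,
\hat{\bm p}_\gamma\cdot\hat{\bm p}_\phi)^j}{(2j+1)!}.
\end{equation}
Each term is a power of a nonnegative linear function of the cosine,
and is therefore convex. This completes the proof.

At $\sqrt s=2.2$~GeV one has $2\beta/(1+\beta^2)=0.755$. Provided the
pair can be produced at the $\phi p$ threshold, a bump in ${\cal A}$
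at this energy is thus excluded for $|z|\le0.75$, whatever the masses,
wave functions, and number of gluons.

Nonsingularity must be checked for each model. With the inputs of
Ref.~\cite{Lebed}, the gluon absorbed by $D$ has
\begin{equation}
\ell^2=\left(\tfrac13p_\tb-\tfrac{10}{11}p_N\right)^2
=0.207~{\rm GeV}^2+0.303\,t .
\end{equation}
It reaches its assigned mass, 425~MeV, at $t=-0.087$~GeV$^2$. The
forward value of $t$ is $-0.092$~GeV$^2$ at 2.2~GeV, and the pole
enters the physical region at about 2.23~GeV.

No such singularity arises when all vertices are of type (b), the
clusters $N,\delta,\tb$ are bound, $m_q\le m_s$, and
$m_\delta\le m_N\le m_\tb$. To see this, we use Euclidean
majorization~\cite{Nakanishi}. Place $w_s,w_q,w_D,w_{\bar s}$ on a
Euclidean line at $m_\delta-m_q$, $-m_q$, $m_D$, $-m_s$. Since
physically $t\le0$ and $u\le(m_N-m_\delta)^2$, no squared separation
is lowered, and by Eq.~(\ref{eq:mesh}) neither is the stationary value
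of $\sum\tau_e\ell_e^2$. The Euclidean stationary value is a minimum.
Putting all interior points at the origin therefore bounds it by
$\sum\tau_eM_e^2$. Because the clusters are bound, the same bound
holds with slightly smaller constituent masses, so the exponent is
negative throughout the physical region.

\section{A Gauge-Invariant Diquark-Triquark Model}
\label{sec:Model}

Color and spin introduce negative weights, so the preceding argument
does not apply to QCD, and a direct calculation is needed.

As in Ref.~\cite{Lebed}, $D$ is a scalar that interacts as a unit, and
the constituents of each cluster share its velocity, which is the
weak-binding approximation~\cite{BJ}. We take $D$ to be pointlike and
$\delta$ to be a scalar. We keep the full term proportional to the
strange charge $e_s$. This is the mechanism $\gamma\to s\bar s$, and
it is gauge invariant by itself. The photon is pointlike, so that two
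gluon exchanges suffice, rather than three.

We give $q$, $s$, and $D$ a common mass $m$, which makes the algebra
tractable. Placing the $\delta\tb$ threshold at the $\phi p$ threshold
fixes
\begin{equation}
4m=m_\phi+m_p=1.958~{\rm GeV}.
\end{equation}
The cluster mass $2m$ then differs by 4\% from both $m_p$ and
$m_\phi$. The gluons are massless. Couplings, taken to be constant,
and wave functions at the origin affect only the normalization, and we
drop them.

Set $m=1$, and let $v,a,b$ be the four-velocities of $N,\delta,\tb$.
The photon has polarization $\eps$ and momentum $2n$, where $n=a+b-v$
and $n^2=0$. Define
\begin{gather}
x=v\cdot a-1=-u/8,\qquad y=v\cdot b-1=-t/8,\nonumber\\
X=2n\cdot b=1+2x,\qquad Y=2n\cdot a=1+2y,\qquad Z=2a\cdot b=X+Y-1 .
\end{gather}
Both final clusters have the speed $\beta$ of Eq.~(\ref{eq:zpm}), and
\begin{equation}
X=\frac{(3+\beta^2)(1+\beta z)}{2(1-\beta^2)},\qquad
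Y=\frac{(3+\beta^2)(1-\beta z)}{2(1-\beta^2)} .
\label{eq:XY}
\end{equation}
The momenta given to $q$ and $D$ are $\ell_1=a-v$ and $\ell_2=b-v$.
With $\ell=\ell_1+\ell_2$, one has $\ell_1^2=-2x$, $\ell_2^2=-2y$, and
$\ell^2=-Z$.

There are 18 diagrams of order $e_sg^4$. In six, the strange line
emits one gluon to $q$ and one to $D$. In the other twelve it emits a
single gluon, on either side of the photon vertex, and the $qD$ system
absorbs that gluon in six ways. Two of these lie on the $q$ line,
three lie on the $D$ line (including the seagull), and one uses the
three-gluon vertex.

The color matrices of the strange line can all be regarded as acting
on the $\bar s$ of a singlet pair. Let
$C_{jk}={\bm T}_j\cdot{\bm T}_k$, let $|i\rangle$ be the state
$(s\bar s)_{\bf 1}(qD)_{\bf 1}$, and let $|f\rangle$ be the singlet
$\delta\tb$ state. Four facts determine the color factors:
\begin{itemize}
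\item On $|f\rangle$, $C_{\bar sD}=-2/3$.
\item On $|i\rangle$, $C_{qD}=-4/3$ and $C_{\bar sq}=-C_{\bar sD}$.
\item After absorbing one gluon, $qD$ is an octet with $C_{qD}=1/6$.
\item On any overall singlet, $C_{\bar sq}+C_{\bar sD}+C_{qD}=-4/3$.
\end{itemize}
With $c(O)=9\langle f|O|i\rangle/\langle f|i\rangle$, they give
\begin{align}
c(C_{\bar sD}C_{\bar sq})&=-4,&c(C_{\bar sq}C_{qD})&=-8,&
c(C_{\bar sD}C_{qD})&=8,\nonumber\\
c(C_{\bar sq}C_{\bar sD})&=5,&c(C_{qD}C_{\bar sq})&=1,&
c(C_{qD}C_{\bar sD})&=-1 .
\end{align}
The seagull has $8-1=7$, and the three-gluon vertex has the commutator
$5-(-4)=9$. The second row belongs to nonplanar diagrams. Its first
entry exceeds the planar one in magnitude, so these diagrams cannot be
neglected at $N_c=3$.

We charge conjugate the strange line, so that $\bar s$ has the spinor
$\bar u(b)$ and the projector onto $\delta$ is
$\Pi=\gamma_5(1+\sla a)$. Let $S(k)=(\sla k+1)/(k^2-1)$, and let
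$J=v+b$ be the $D$ current. Denote by $[V_1,\ldots]$ the strange line
with the gluon vertices $V_j$ in the order shown, joined by
propagators $S$ and summed over all positions of $\sla\eps$. In
Feynman gauge the 18 diagrams give
\begin{equation}
{\cal M}=\frac{\bar u(b)\left(5[\gamma_\mu,\sla J]
-4[\sla J,\gamma_\mu]\right)\Pi\gamma^\mu u(v)}{\ell_1^2\ell_2^2}
+\frac{\bar u(b)[\gamma_\mu]\,\Pi L^\mu u(v)}{\ell^2},
\label{eq:M}
\end{equation}
where
\begin{align}
L^\mu={}&\frac1{\ell_2^2}\left\{-8\gamma^\mu S(v-\ell_2)\sla J
+\sla JS(n)\gamma^\mu\right\}\nonumber\\
&+\frac1{\ell_1^2}\left\{
\frac{8(2b-\ell)^\mu(2\sla v-\sla\ell_1)}{(v-\ell_1)^2-1}
-\frac{(2v+\ell)^\mu(2\sla b+\sla\ell_1)}{n^2-1}
-7\gamma^\mu\right\}\nonumber\\
&-\frac9{\ell_1^2\ell_2^2}\left\{(\ell_1-\ell_2)^\mu\sla J
+2J^\mu\sla\ell_2-(2\ell_1+\ell_2)\cdot J\,\gamma^\mu\right\}.
\label{eq:L}
\end{align}

Two Ward identities confirm the relative signs. Between $\Pi$ and
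$u(v)$, the three lines of $\ell_\mu L^\mu$ equal $9\sla J$ times
$1/\ell_2^2$, $-1/\ell_1^2$, and $1/\ell_1^2-1/\ell_2^2$, which sum to
zero. Under $J\to\ell_2$, the three groups of terms in ${\cal M}$ that
contain $J$ become $9\bar u[\gamma_\mu]\Pi\gamma^\mu u$ times
$-1/\ell_1^2$, $1/\ell^2$, and $1/\ell_1^2-1/\ell^2$, which also sum
to zero.

\section{Calculation and Results}
\label{sec:Results}

Terms of $L^\mu$ proportional to $\ell^\mu$ drop out, because the
strange current is conserved. The Dirac equation reduces the rest to
$L^\mu=\sum_i\lambda_iL_i^\mu$, with
$L_i^\mu=(\gamma^\mu,\,b^\mu,\,v^\mu\sla b,\,\gamma^\mu\sla b)$ and
\begin{align}
\lambda_1&=2-\frac6{y^2}+\frac{15+4x}{2y}+\frac7{2x}-\frac9{4xy},&
\lambda_2&=\frac2y+\frac4{x^2}+\frac9{xy},\nonumber\\
\lambda_3&=-\frac2x-\frac2y-\frac9{xy},&
\lambda_4&=\frac2{y^2}-\frac1y .
\end{align}
Equation~(\ref{eq:M}) becomes
\begin{equation}
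{\cal M}=\frac{5P_2-4P_1}{4xy}-\frac1Z\sum_{i=1}^4\lambda_iG_i .
\label{eq:total}
\end{equation}
To give the pieces explicitly, write
$\langle O\rangle=\bar u(b)\gamma_5Ou(v)$ and define
\begin{equation}
\sigma=\frac{\eps\cdot b}X-\frac{\eps\cdot a}Y,\qquad
F=\sla n\sla\eps,\qquad
H=\frac{\sla\eps}2-\frac{\eps\cdot a}Y\,\sla n .
\end{equation}
Inserting the strange propagators and moving $\gamma_5$ to the left,
we find
\begin{align}
P_1={}&\frac{\langle(\eps\cdot b+F)\sla J(x+\sla a)\rangle}{xX}
+\frac{\langle(2+Y+\sla v)\sla\eps(x+\sla a)\rangle}{2xy}
-\frac{\langle(2+Y+\sla v)\{\sla aF-\eps\cdot a\,(2-\sla a)\}\rangle}
{yY},\nonumber\\
P_2={}&\frac{\langle(\eps\cdot b+F)\gamma_\mu(1+\sla n)\sla J
(1+\sla a)\gamma^\mu\rangle}X
-\langle\gamma_\mu(\sla\eps-2F)\sla J(1+\sla a)\gamma^\mu\rangle
\nonumber\\
&+\frac{\langle\gamma_\mu(1-\sla n)\sla J(F-\eps\cdot a)(1+\sla a)
\gamma^\mu\rangle}Y,\nonumber\\
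G_i={}&\left\langle\left(\sigma\gamma_\mu+\frac{F\gamma_\mu}X
+\frac{\gamma_\mu F}Y\right)(1+\sla a)L_i^\mu\right\rangle .
\label{eq:pieces}
\end{align}

We now contract the index $\mu$, substitute $a=n+v-b$, and use
$\langle O\sla v\rangle=-\langle\sla bO\rangle=\langle O\rangle$ and
$\sla nF=F\sla n=0$. Every piece takes the form
\begin{equation}
\langle A_1\sigma+A_2\sigma\sla n+A_3F+A_4H\rangle ,
\label{eq:basis}
\end{equation}
with the coefficients in Table~\ref{tab:A}. Since $\sigma$, $F$, and
$H$ vanish for $\eps\to n$, electromagnetic gauge invariance is
manifest. The only denominators are $x,y,X,Y,Z$, all of which are
positive in the physical region.

\begin{table}[ht]
\caption{Coefficients in Eq.~(\ref{eq:basis}) for the pieces of
Eq.~(\ref{eq:pieces}).}
\label{tab:A}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
\hline
&$A_1$&$A_2$\\ \hline
$P_1$&$\frac{2x^2-3x-2-4y-2xy}{xy}$&
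$2+\frac2x+\frac X{xy}+\frac{4X}y-\frac{4X}Y$\\
$P_2$&$4X(1+4Y)$&$4Y-28X-2-\frac{4X(3-2X)}Y$\\
$G_1$&$0$&$2-\frac{4X}Y$\\
$G_2$&$-3$&$3+\frac{2X}Y$\\
$G_3$&$0$&$Y$\\
$G_4$&$2X-2Y-6$&$10-\frac{4X}Y$\\ \hline
&$A_3$&$A_4$\\ \hline
$P_1$&$\frac6X+\frac6Y-\frac2{xy}-\frac2x-\frac4y$&
$\frac{4X}Y-4-\frac2{xy}-\frac4x-\frac{4(1+X)}y$\\
$P_2$&$24+8Y+\frac{4(3-2X)}Y$&$24X+16Y+8+\frac{4X(3-2X)}Y$\\
$G_1$&$\frac4Y$&$\frac{4X}Y$\\
$G_2$&$1-\frac3X-\frac3Y$&$-4-\frac{2X}Y$\\
$G_3$&$0$&$0$\\
$G_4$&$2+\frac2Y-\frac{6+2Y}X$&$\frac{4X}Y-8$\\ \hline
\end{tabular}
\end{table}

From here on, $A_j$ denotes a coefficient of the full amplitude
(\ref{eq:total}). Define $\Delta=XYZ-X^2-Y^2$, which is proportional
to $\sin^2\theta$, and
\begin{align}
h_1&=A_3,&h_2&=(2+y)A_4-(2X+Y)A_3,\nonumber\\
h_3&=\frac{2yA_1-YA_2}{XY}-A_3,&
h_4&=\frac{\Delta A_2}{XY}-YA_3+\frac{y(2X+Y)}YA_4 .
\end{align}
The spin sum of $|\langle O\rangle|^2$ is
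${\rm Tr}[(\sla b-1)O(\sla v+1)\bar O]$. For $\eps$ normal to the
reaction plane, $O=(A_3\sla n+A_4/2)\sla\eps$, and the trace is
\begin{equation}
2X(X+Y)A_3^2-2(2X+Y)A_3A_4+(2+y)A_4^2 .
\end{equation}
For the other polarization take $\eps=(Xa-Yb)/\sqrt\Delta$. Then $O$
reduces to $c_0+c_1\sla n$, with $c_1=h_4/\sqrt\Delta$ and
$2yc_0-Yc_1=\sqrt\Delta\,h_3$, and the trace is
\begin{equation}
4yc_0^2-4Yc_0c_1+2X(X+Y)c_1^2 .
\end{equation}
Completing the squares gives our main result,
\begin{equation}
\Sigma\equiv\sum_{\rm spins}|{\cal M}|^2
=\frac{\Delta h_1^2+h_2^2}{2+y}+\frac{\Delta h_3^2+h_4^2}{y}.
\label{eq:Sigma}
\end{equation}

On the axis this simplifies further. With $r=Y/X$, the condition
$\Delta=0$ gives $x=1/[2r(1+r)]$, $y=r^2/[2(1+r)]$, and $Z=r+1/r$. The
two polarizations contribute equally, so $\Sigma=2h_4^2/y$. The values
of $h_4$ for $P_1,P_2,G_1,G_4$ are, respectively,
\begin{equation}
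\frac{2(2+r)}r,\qquad-\frac{2(2+r)}{1+r},\qquad-\frac{2r}{1+r},\qquad
\frac{2r(r^2+r-1)}{1+r},
\end{equation}
and those for $G_2,G_3$ vanish. Equation~(\ref{eq:total}) then yields
\begin{equation}
\Sigma_{\rm axis}=\frac{64(1+r)^3f(r)^2}{r^6(1+r^2)^2},\qquad
f(r)=12+14r+8r^2+18r^3+r^4 .
\label{eq:axis}
\end{equation}
Forward production has $r=(1-\beta)/(1+\beta)<1$, and backward
production has the reciprocal value. Since
$f(r)-r^4f(1/r)=(1-r^2)(11-4r+11r^2)>0$, we obtain
\begin{equation}
\frac{\Sigma(\theta=0)}{\Sigma(\theta=\pi)}
=\frac1{r^5}\left[\frac{f(r)}{r^4f(1/r)}\right]^2
>\left(\frac{1+\beta}{1-\beta}\right)^5
\label{eq:FB}
\end{equation}
at every energy above threshold. Reference~\cite{Lebed} attributed
forward dominance to $q$ being lighter than $D$. Here their masses are
equal, and the asymmetry arises from spin alone.

At threshold, $r=1$ and $\Sigma=359552$. The flux factor is
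$(s-m_N^2)^2=16(X+Y)^2$, so the pair cross section relative to its
threshold value is
\begin{equation}
R(\beta,z)=\frac{d\sigma/dt}{(d\sigma/dt)_{\rm thr}}
=\frac{9\,\Sigma}{359552\,(X+Y)^2}.
\label{eq:R}
\end{equation}
Table~\ref{tab:R} lists values obtained by substituting
Eq.~(\ref{eq:XY}). For example, $\beta=0.5$ and $z=0.92$ give
$(h_1,h_2,h_3,h_4)\simeq(1755,-1152,-177,-152)$ and $R\simeq3.58$.

\begin{table}[ht]
\caption{The ratio $R$ of Eq.~(\ref{eq:R}), which equals 1 at
threshold. The CLAS window used in Ref.~\cite{Lebed} is
$-0.8\le z\le0.92$.}
\label{tab:R}
\begin{tabular}{cc|cccccc}
\hline
$\beta$&$\sqrt s$ (GeV)&$z=-1$&$-0.8$&$0$&$0.5$&$0.92$&$1$\\ \hline
0.2&2.00&0.28&0.68&0.86&1.23&2.87&3.74\\
0.3&2.05&0.15&1.00&0.64&0.89&4.08&7.64\\
0.4&2.14&0.075&1.14&0.36&0.48&4.62&16.6\\
0.5&2.26&0.036&0.82&0.16&0.20&3.58&39.7\\
0.6&2.45&0.016&0.37&0.060&0.062&1.55&109\\ \hline
\end{tabular}
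\end{table}

Both enhancements survive the interference between the diagrams. At
2.14~GeV, the cross section at the forward edge of the window is 13
times its value at $90^\circ$, and at the backward edge it is 3 times
that value.

The bump also survives. At $z=0.92$, $R$ rises to 4.6 and then falls.
Interpolation in the table puts the maximum near 2.12~GeV and the
half-maximum points near 2.0 and 2.4~GeV. The position agrees with
that of the observed structure, although only the threshold was
supplied. The columns $z=0$ and $z=0.5$ fall steadily from 2.0~GeV on.

The backward peak does not extend to the axis. At 2.14~GeV, $R$ drops
by a factor of 15 between $z=-0.8$ and $z=-1$. The peak comes from the
terms $\Delta h_1^2$ and $\Delta h_3^2$, which angular momentum
conservation forces to vanish at $\theta=\pi$. Statement (i) of
Sec.~\ref{sec:All} shows that no nonsingular spinless planar amplitude
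has this shape, at any order.

These results have definite limits. They describe $\delta\tb$
production. To apply them to the $\phi$ we follow Ref.~\cite{Lebed} in
identifying its direction with that of $\delta$. The argument given
there requires $m_\delta<m_\tb$, of which ours is the limiting case,
and hadronization may fill in the dip. We have not computed the
normalization, the dependence on mass ratios, or the interference with
the Pomeron, so Table~\ref{tab:R} is not a fit to data. Its
forward-to-backward ratio within the window is about 4, whereas
Ref.~\cite{Lebed} quotes roughly 50 for the full cross section. Its
bump is also broader than the 90~MeV resonance of Ref.~\cite{Lee}.

Moreover, the softest gluon at the bump carries only
$\sqrt{-t}/2\approx0.2$~GeV, so leading order is a model there rather
than a controlled expansion. At smaller $|t|$ the neglect of binding
fails, as the continued growth of the $z=1$ column shows. We therefore
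do not reproduce the maximum that LEPS finds in the cross section
extrapolated to $\theta=0$.

\section{Conclusions}
\label{sec:Concl}

We have obtained the gauge-invariant leading-order amplitude of the
diquark-triquark mechanism for equal constituent masses,
Eqs.~(\ref{eq:total})--(\ref{eq:Sigma}). It has no pole in the
physical region and no free shape parameter. It gives forward and
backward enhancements and a forward bump near 2.12~GeV, and it adds
the bound~(\ref{eq:FB}) and a dip at $180^\circ$ for scalar $\delta$.

For the spinless planar model, the preference for the axis and the
absence of a bump at central angles hold to all orders and with Fermi
motion. The axial preference also survives on-shell recombination into
$\phi N$.

Two tests follow. Measurements near $\theta=180^\circ$ can look for
the dip. Data rebinned at fixed $t$ can test statement (iii): if the
excess amplitude over the diffractive background rises with $s$ at
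fixed $t$, no one-step amplitude of the spinless planar class can
account for it.

\begin{thebibliography}{99}
\bibitem{Mibe} T.~Mibe {\it et al.} (LEPS), Phys.\ Rev.\ Lett.\
{\bf 95}, 182001 (2005).
\bibitem{Mizutani} K.~Mizutani {\it et al.} (LEPS), arXiv:1710.00169.
\bibitem{CLAS} B.~Dey {\it et al.} (CLAS), Phys.\ Rev.\ C {\bf 89},
055208 (2014).
\bibitem{Dey} B.~Dey, arXiv:1403.3730.
\bibitem{Ryu} H.-Y.~Ryu, A.I.~Titov, A.~Hosaka, and H.-C.~Kim,
arXiv:1212.6075.
\bibitem{KimNam} S.-H.~Kim and S.-i.~Nam, arXiv:1904.05133.
\bibitem{Lee} D.~Lee, K.P.~Khemchandani, A.~Mart\'{\i}nez Torres,
S.-H.~Kim, J.K.~Ahn, and S.-i.~Nam, arXiv:2612.18317.
\bibitem{Lebed} R.F.~Lebed, arXiv:1510.01412.
\bibitem{KL} M.~Karliner and H.J.~Lipkin, Phys.\ Lett.\ B {\bf 575},
249 (2003).
\bibitem{BHL} S.J.~Brodsky, D.S.~Hwang, and R.F.~Lebed, Phys.\ Rev.\
Lett.\ {\bf 113}, 112001 (2014).
\bibitem{LebedPc} R.F.~Lebed, Phys.\ Lett.\ B {\bf 749}, 454 (2015).
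\bibitem{Kroll} P.~Kroll, M.~Sch\"urmann, K.~Passek, and W.~Schweiger,
arXiv:hep-ph/9604353.
\bibitem{Berger} C.F.~Berger and W.~Schweiger, arXiv:hep-ph/9910509.
\bibitem{GBB} J.F.~Gunion, S.J.~Brodsky, and R.~Blankenbecler, Phys.\
Rev.\ D {\bf 8}, 287 (1973).
\bibitem{Nakanishi} N.~Nakanishi, {\it Graph Theory and Feynman
Integrals} (Gordon and Breach, New York, 1971).
\bibitem{HR} J.~Henn and P.~Raman, arXiv:2407.05755.
\bibitem{BJ} S.J.~Brodsky and C.-R.~Ji, Phys.\ Rev.\ Lett.\ {\bf 55},
2257 (1985).
\end{thebibliography}

\end{document}
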